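\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{paralist}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\height}{\operatorname{height}}
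\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\init}{\mathrm{in}_{\prec}}

\begin{document}
\title{Elementary bounds on the diameter of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Marca and Varbaro proved that $\diam(I)\leq\height(I)$ for five classes of radical ideals. We give a short proof of their theorem, valid over every field. One determinant and a dimension count replace the Gruson--Lazarsfeld--Peskine theorem, subadditivity of regularity and liaison. A local argument on the Gr\"obner family replaces Frobenius splitting and reduction modulo $p$.
\end{abstract}

\section*{Introduction}

The dual graph of an algebraic set records which of its components meet in codimension one. Let $\kk$ be a field and $I$ a proper ideal of $S=\kk[x_1,\ldots,x_n]$. The vertices of the \textit{dual graph} $G(I)$ are the minimal primes of $I$, and $\pp,\qq$ are adjacent when
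\[\height(\pp+\qq)=\height(I)+1.\]
One writes $\diam(I)$ for the diameter of $G(I)$, and calls $I$ \textit{Hirsch} if $\diam(I)\leq\height(I)$.

Benedetti and Varbaro conjectured in \cite{BV} that an ideal generated by quadrics is Hirsch whenever $S/I$ is Cohen--Macaulay; the monomial case follows from the work of Adiprasito and Benedetti \cite{AB}. This conjecture led Di Marca and Varbaro to the result that we reprove here.

\begin{maintheorem}[\cite{DV}]
Let $I\subset S$ be radical and homogeneous. Each of the following conditions implies that $I$ is Hirsch:
\begin{compactitem}
\item[{\rm i)}] $S/I$ is Gorenstein of regularity at most $3$.
\item[{\rm ii)}] $S/I$ is Gorenstein, $I$ is generated by quadrics and $\height(I)\leq 4$.
\item[{\rm iii)}] $S/I$ is Gorenstein but not a complete intersection, $I$ is generated by quadrics and $\height(I)=5$.
\item[{\rm iv)}] For some term order $\prec$, the ideal $\init I$ is a square-free complete intersection.
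\item[{\rm v)}] $I=(f,g)$ has height $2$, and $g$ is a product of linear forms.
\end{compactitem}
\end{maintheorem}

In \cite{DV}, points i)--iii) come from a lower bound on the degree of a set of components that disconnects $G(I)$. The bound is obtained by the method of Benedetti, Bolognese and Varbaro \cite[Section 4]{BBV}, which combines the regularity theorem of Gruson, Lazarsfeld and Peskine \cite{GLP}, Caviglia's bound for tensor products \cite{Ca} and Schenzel's duality for linked schemes \cite{Sc}. Point iv) is deduced, for $\kk=\QQ$ or $\ZZ/p\ZZ$, from Knutson's theorems on Frobenius splitting \cite{Kn}. Later work on Knutson's ideals gave more Hirsch ideals \cite{CV} and removed the restriction on the field \cite{Se}, still by way of positive characteristic.

None of these results is used below. Besides textbook facts on graded rings, the tools are the adjugate matrix, Krull's principal ideal theorem and Hartshorne's connectedness theorem.

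Several ideas are borrowed. The reduction to curves is that of \cite{BV,BBV}. Finding equations of a curve as minors of the relations of a module of sections goes back at least to \cite{GLP}; here it is enough to read off leading terms, so no auxiliary line bundle or Eagon--Northcott complex is needed. The socle argument in Section 1 is a form of the Cayley--Bacharach property of Gorenstein sets of points \cite{DGO}. The Gr\"obner family was used to study connectedness in \cite{Va}; see also \cite{ANR}.

Section 1 proves the bound on disconnecting sets. Section 2 deduces i)--iii) and proves v); its arguments are condensed versions of those in \cite{DV}. Section 3, which is independent of the other two, proves iv).

\subsection*{Preliminaries}

The following standard facts can be found in \cite{BH,Ei}.

Let $R=S/I$ be graded and Gorenstein, with $c=\height(I)$, $r=\reg R$ and multiplicity $e$. These data do not change under field extension. If $\kk$ is infinite, the quotient of $R$ by a linear system of parameters is an \textit{Artinian reduction} of $R$. It is a quotient of a polynomial ring in $c$ variables, with the same graded Betti numbers as $R$. Its Hilbert function $(h_0,\ldots,h_r)$ is symmetric and has sum $e$, with $h_0=1$ and $h_1\leq c$. Its component of degree $r$, the socle, is contained in each of its nonzero ideals.

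A \textit{curve} is a closed subscheme $B\subset\PP^{n-1}$ of pure dimension one. If $B$ is reduced, with homogeneous coordinate ring $T$, then $N=\bigoplus_{m\in\ZZ}H^0(B,\OO_B(m))$ is a finitely generated $T$-module of depth $2$, and $N/T$ has finite length. Since $N$ is also a reduced ring, it vanishes in negative degrees. If $T$ is Cohen--Macaulay, then $N=T$.

\begin{theorem*}[Hartshorne \cite{Ha}; {\cite[Theorem 18.12]{Ei}}]
If a Cohen--Macaulay local ring has exactly two minimal primes, then some prime of height one contains both.
\end{theorem*}

To take a \textit{generic hyperplane section}, we extend $\kk$ to $\kk(t_1,\ldots,t_n)$ and cut with $\sum t_ix_i=0$. This lowers by one the dimension of every nonempty closed subscheme of $\PP^{n-1}$ defined over $\kk$, where $\dim\emptyset=-1$, and it preserves the degree of those of positive dimension. It also preserves reducedness, over any field. Indeed, on the chart $x_i\neq0$ the equation can be solved for $t_i$, so the new affine ring is a localization of a polynomial ring over the old one.

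\section{Disconnecting sets of Gorenstein schemes}

In this section we bound the Hilbert function of a hyperplane section of a reduced curve from above. We then show that a curve which disconnects an arithmetically Gorenstein curve must exceed this bound in a specific degree.

\begin{lemma}\label{det}
Let $T$ be the homogeneous coordinate ring of a reduced curve of degree $b$, and let $y,u$ be a linear system of parameters of $T$. Suppose that the $\kk$-algebra $\Lambda=T/(y,u-1)$ is generated by the class of one linear form $z$. Then
\[\dim_\kk (T/yT)_m\leq b\qquad\mbox{for all } m\geq b.\]
\end{lemma}

\begin{proof}
The module $N$ of the Preliminaries is free of rank $b$ over $\kk[y,u]$. Choose a homogeneous basis $s_0,\ldots,s_{b-1}$, of degrees $a_i\geq0$. Since $u-1$ acts invertibly on $N/T$, we have $N/(y,u-1)N=\Lambda$. Thus the classes $\bar s_i$ form a basis of $\Lambda$, and we regard them as polynomials in $z$ of degree less than $b$. If $\bar s_i$ and $\bar s_j$ have the same degree, with $i\neq j$ and $a_i\geq a_j$, we can lower that of $\bar s_i$ by subtracting a scalar multiple of $u^{a_i-a_j}s_j$ from $s_i$. So we may assume that $\bar s_i$ is monic of degree $i$. As $1\in N_0$ is a $\kk$-linear combination of the $s_i$, this forces $s_0=1$ and $a_0=0$.

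Now view $T$ as a quotient of the polynomial ring $\kk[x_1,\ldots,x_n,z,u,y]$, with $z,u,y$ as additional variables. For $v\in\{x_1,\ldots,x_n,z\}$ and each $i$ there is a relation
\[vs_i-\sum_j p_js_j=0,\qquad p_j\in\kk[y,u]_{1+a_i-a_j}.\]
Let $\rho(v,i)$ be its row of coefficients with respect to $s_0,\ldots,s_{b-1}$. By the adjugate formula, the determinant of any $b$ such rows annihilates $s_0=1$, so it vanishes in $T$. From now on set $y=0$ in all rows. The determinants then belong to
\[J=\ker\big(\kk[x_1,\ldots,x_n,z,u]\to T/yT\big).\]
For $1\leq i<b$, the polynomial $z\bar s_{i-1}$ is monic of degree $i$. Hence
\begin{equation}\label{triangular}
\rho(z,i-1)\mbox{ has the entry } -u^{1+a_{i-1}-a_i}\mbox{ in column $i$, and zeros after it.}
\end{equation}

Use the lexicographic order with $x_1>\cdots>x_n>z>u$. Let $\mu$ be a monomial of degree $b$ which equals $z^b$ or involves some $x_j$. We claim that $\mu\in\mathrm{in}(J)$. Write
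\[\mu=v_0\,u^q\,v_{q+1}\cdots v_{b-1},\qquad v_i\in\{x_1,\ldots,x_n,z\},\qquad v_0\neq z\mbox{ if }q>0.\]
Form the matrix whose row $i$ is $\rho(z,i-1)$ for $1\leq i\leq q$, and $\rho(v_i,i)$ for the other $i\in\{0,\ldots,b-1\}$. The variables $x_j$ occur only on the diagonal, in the positions $i$ with $v_i\neq z$. Delete these rows and columns. By \eqref{triangular}, the remaining matrix is block triangular. Rows $1,\ldots,q$ give a triangular block of determinant $\pm u^{q-a_q}$, and the other block is $z$ times the identity plus a matrix over $\kk[u]$. The leading monomial of the full determinant is therefore $v_0u^{q-a_q}v_{q+1}\cdots v_{b-1}$. It divides $\mu$ because $a_q\geq0$, which proves the claim.

It follows that in degree $m\geq b$ only the $b$ monomials $z^iu^{m-i}$, $0\leq i<b$, can lie outside $\mathrm{in}(J)$.
\end{proof}

\begin{example}
For $b=3$ and $\mu=x_1ux_2$, the matrix in the proof is
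\[\begin{pmatrix} x_1+\ast&\ast&\ast\\ z+\ast&-u^{1-a_1}&0\\ \ast&\ast&x_2+\ast\end{pmatrix},\]
where each $\ast$ lies in $\kk[u]$. Its determinant has leading monomial $x_1x_2u^{1-a_1}$.
\end{example}

\begin{theorem}\label{cut}
Let $R=S/I$ be graded, reduced and Gorenstein, of regularity $r$. Partition the components of $X=\Proj R$ into three sets, with reduced unions $A$, $B$, $C$. Suppose that $A$ and $C$ are nonempty, and that no edge of $G(I)$ joins a component of $A$ to one of $C$. Then
\[\deg B\geq\min\{r,4\}.\]
\end{theorem}

\begin{proof}
By assumption $\dim(A\cap C)\leq\dim X-2$; in particular $\dim X\geq1$. After generic hyperplane sections, we may suppose that $X$ is a curve and $A\cap C=\emptyset$. Extend the field once more and let $y$ be the generic linear form. The section $\Gamma$ of $X$ by $y=0$ is reduced, and it is the disjoint union of the sections $\Gamma_A,\Gamma_B,\Gamma_C$ of $A,B,C$. Choose a linear form $u$ that vanishes nowhere on $\Gamma$.

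Let $\fa,\fc\subset R$ be the ideals of $B\cup C$ and of $A\cup B$, respectively. We first check that the coordinate ring of $B$ is
\begin{equation}\label{split}
T=R/(\fa+\fc).
\end{equation}
Let $f\in R_m$ vanish on $B$. The open sets $X\setminus C$ and $X\setminus A$ cover $X$, and $f$ vanishes on their intersection. So $f$ on the first and $0$ on the second glue to a section $f'$ of $\OO_X(m)$. It lies in $R_m$ because $R$ is Cohen--Macaulay. Then $f'\in\fa$ and $f-f'\in\fc$, which gives \eqref{split}.

The image of $\fa$ in the coordinate ring $R/yR$ of $\Gamma$ lies in the ideal $K\neq0$ of $\Gamma_B\cup\Gamma_C$. Since $u$ is a nonzerodivisor modulo $K$, the quotient $K/uK$ is a nonzero ideal of $R/(y,u)$. It therefore contains the socle, which has degree $r$. As an element of $K$ is determined by its restriction to $\Gamma_A$, we get
\[\dim_\kk K_{r-1}<\dim_\kk K_r\leq\deg A.\]
The same argument applies to $\fc$ and $C$. Since $\dim_\kk(R/yR)_{r-1}=h_0+\cdots+h_{r-1}=\deg X-1$, equation \eqref{split} yields
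\begin{equation}\label{count}
\dim_\kk(T/yT)_{r-1}\geq(\deg X-1)-(\deg A-1)-(\deg C-1)=\deg B+1.
\end{equation}
In particular $B\neq\emptyset$.

Suppose that $\deg B\leq3$. The affine ring $\Lambda=T/(y,u-1)$ of $\Gamma_B$ is reduced, so it is a field of degree at most $3$, the product of $\kk$ with a field of degree at most $2$, or $\kk^3$. In each case it has finitely many subalgebras. The linear forms generate $\Lambda$ and $\kk$ is now infinite, so some linear form $z$ lies in no proper subalgebra. Lemma \ref{det} then applies, and \eqref{count} forces $r-1<\deg B$.
\end{proof}

\begin{remark}
The Main Theorem only needs $r\leq4$. The number $4$ entered solely to find $z$ when $\kk$ is imperfect. Over a perfect field one may pass to the algebraic closure and use general hyperplanes. Then $\Lambda=\kk^{\deg B}$, and the same proof gives $\deg B\geq r$ for every $r$, as in \cite[Theorem 2.1]{DV}.
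\end{remark}

\section{Hirsch ideals of small regularity or height}

We now turn Theorem \ref{cut} into a diameter bound, by the count of \cite[Proposition 1.3]{DV}. Write $c=\height(I)$, $r=\reg S/I$ and $e=e(S/I)$.

\begin{theorem}\label{numerical}
Let $S/I$ be graded, reduced and Gorenstein. If $r\leq4$ and $e\leq rc+1$, then $I$ is Hirsch.
\end{theorem}

\begin{proof}
We may assume that $G(I)$ has at least two vertices, so $r\geq1$. By Theorem \ref{cut}, $G(I)$ is connected. Take vertices $\pp,\qq$ at distance $D=\diam(I)$. For $0<i<D$, apply Theorem \ref{cut} to the vertices whose distance from $\pp$ is less than, equal to, and greater than $i$. It shows that the components at distance $i$ have total degree at least $r$. Counting also $\pp$ and $\qq$, we obtain
\[2+(D-1)r\leq e\leq rc+1,\]
and so $D\leq c$.
\end{proof}

\begin{corollary}\label{gorenstein}
Points {\rm i)}, {\rm ii)} and {\rm iii)} of the Main Theorem hold.
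\end{corollary}

\begin{proof}
We check the two inequalities of Theorem \ref{numerical}, and for this we may take $\kk$ infinite. If $r=0$, then $e=1$. If $1\leq r\leq3$, then $c\geq1$, and the symmetry of the $h_i$ gives $e\leq2+(r-1)c\leq rc+1$. This settles i).

Let $I$ be generated by quadrics. An Artinian reduction of $S/I$ has the form $E/L$, where $E$ is an Artinian complete intersection of $c$ quadrics and $L$ is generated by quadrics. As $\dim_\kk E_i=\binom ci$, we have $r\leq c$ and $e\leq 2^c$. If $I$ is not a complete intersection, then $L\neq0$; hence $h_2<\binom c2$, and $r<c$ because $L$ contains the socle $E_c$. Thus $r\leq4$ in both ii) and iii), and by i) only $r=4$ remains. Then either $c=4$ and $e\leq16$, or $c=5$ and $e\leq1+5+9+5+1=21$. In both cases $e\leq4c+1$.
\end{proof}

The next statement is point v). Its proof is the argument given for curves in $\PP^3$ in \cite[Proposition 2.7]{DV}, with the principal ideal theorem in place of the count of intersection points.

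\begin{proposition}\label{planes}
Let $I=(f,g)$ be a homogeneous ideal of height $2$, where $g$ is a product of linear forms. Then $\diam(I)\leq2$.
\end{proposition}

\begin{proof}
Fix a vertex $\pp$ of $G(I)$ and a linear factor $l$ of $g$ lying in $\pp$. Since $S/(l)$ is factorial, each vertex containing $l$ is generated by $l$ and one more form. Any two such vertices are therefore adjacent. Let $\qq$ be a vertex with $l\notin\qq$. A minimal prime of $\qq+(l)$ has height $3$, and it contains a minimal prime $\pp'$ of $(f,l)$. So $\pp'$ is a vertex that contains $l$ and is adjacent to $\qq$. Hence every vertex is within distance $2$ of $\pp$.
\end{proof}

\section{Diameters under Gr\"obner degeneration}

This section proves point iv), by mapping the dual graph of $\init I$ onto that of $I$ without increasing distances. The ideal need not be homogeneous.

\begin{theorem}\label{initial}
If $\init I$ is a square-free complete intersection, then $I$ is Hirsch.
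\end{theorem}

\begin{proof}
Write $\init I=(m_1,\ldots,m_c)$, where $c=\height(I)$ and the $m_i$ are pairwise coprime square-free monomials. Choose $f_i\in I$ with leading term $m_i$; these polynomials generate $I$. Give the variables positive integer weights $w_1,\ldots,w_n$ such that $m_i$ is the only term of largest weight $d_i$ in $f_i$ (see \cite[Section 15.8]{Ei}). Set
\[F_i=t^{d_i}f_i(x_1/t^{w_1},\ldots,x_n/t^{w_n}),\qquad U=S[t]/(F_1,\ldots,F_c).\]
The $F_i$ are homogeneous when $t$ has weight $1$, and $F_i\equiv m_i \pmod t$. Hence $F_1,\ldots,F_c,t$ is a regular sequence, so $U$ is Cohen--Macaulay and $t$ is a nonzerodivisor on it. Rescaling the variables gives $U[t^{-1}]\cong(S/I)[t,t^{-1}]$. We may thus identify the vertices of $G(I)$ with the minimal primes of $U$. Two of them are adjacent if they lie in a common prime of height one that does not contain $t$.

Let $\Sigma$ be the set of tuples $\sigma=(\sigma_1,\ldots,\sigma_c)$ in which $\sigma_i$ is a variable dividing $m_i$. The ring $U/tU=S/\init I$ is reduced, and the primes of $U$ minimal over $t$ are
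\[Q_\sigma=(t,\sigma_1,\ldots,\sigma_c),\qquad\sigma\in\Sigma.\]
The maximal ideal of $U_{Q_\sigma}$ is therefore generated by the nonzerodivisor $t$, so $U_{Q_\sigma}$ is a discrete valuation ring. In particular $Q_\sigma$ contains exactly one minimal prime of $U$, which we call $\pp_\sigma$.

Suppose that a prime $Q$ of $U$ contains $t$ and a minimal prime $\pp$. A prime minimal over $\pp+(t)$ inside $Q$ has height one by the principal ideal theorem, so it is one of the $Q_\sigma$. Thus
\begin{equation}\label{specialize}
\pp=\pp_\sigma\quad\mbox{for some $\sigma\in\Sigma$ with }Q_\sigma\subseteq Q.
\end{equation}
Taking $Q=(t,x_1,\ldots,x_n)$, we see that every vertex of $G(I)$ is some $\pp_\sigma$.

Now let $\sigma,\tau\in\Sigma$ differ in exactly one entry, and suppose that $\pp_\sigma\neq\pp_\tau$. The prime $Q=Q_\sigma+Q_\tau$ contains no third prime minimal over $t$. By \eqref{specialize}, the minimal primes of $U_Q$ are just $\pp_\sigma$ and $\pp_\tau$. Hartshorne's theorem gives a prime of height one containing both. This prime does not contain $t$, since a prime minimal over $t$ contains only one minimal prime of $U$. So $\pp_\sigma$ and $\pp_\tau$ are adjacent in $G(I)$.

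Any tuple in $\Sigma$ can be turned into any other by changing at most $c$ entries, one at a time. Hence $\diam(I)\leq c$.
\end{proof}

Together with Corollary \ref{gorenstein} and Proposition \ref{planes}, this proves the Main Theorem. The last proof also shows that $\diam(I)\leq\diam(\init I)$. This inequality, asked about in \cite[Question 3.4]{DV} for all square-free initial ideals, can fail when three components of the special fiber share a divisor.

\begin{example}
The ideal $I=(x_1x_2,\,x_1x_3,\,x_2x_3-x_2x_4)$ has minimal primes $(x_2,x_3)$, $(x_1,x_2)$ and $(x_1,x_3-x_4)$, so $G(I)$ is a path of length $2$. The three generators form a lexicographic Gr\"obner basis, because their S-polynomials are multiples of $x_1x_2$. Thus $\init I=(x_1x_2,x_1x_3,x_2x_3)$, whose dual graph is a triangle.
\end{example}

\end{document}
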